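# A Steinberg cross-section for symmetric varieties

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a simply connected semisimple algebraic group over an algebraically closed field $k$ of characteristic $\ne2$. Let $\theta$ be an involution of $G$ with fixed group $K$. The set $P=\{g\theta(g)^{-1};\,g\in G\}$ is a closed subvariety of $G$ isomorphic to $G/K$, and $K$ acts on it by conjugation. Richardson [R2] showed that $P/\!/K$ is an affine space whose dimension $r$ is the rank of $G/K$. Let $\pi:P\to P/\!/K$ be the quotient map. An element of $P$ is *regular* if its $K$-orbit has the largest possible dimension. By a *cross-section* we mean a closed subvariety of $P$ which consists of regular elements and which $\pi$ maps isomorphically onto $P/\!/K$.

When $G=G_1\times G_1$ and $\theta$ exchanges the factors, we have $P\cong G_1$, and a cross-section was constructed by Steinberg [S2]. For the action of $K$ on the tangent space of $P$ at $1$, one was constructed by Kostant and Rallis [KR] (see [Le] for good positive characteristic). A few varieties $P$, such as $SL_n/SO_n$, are hypersurfaces in a representation of the Kostant–Rallis kind and inherit a cross-section from it. Richardson carried much of the Kostant–Rallis theory over to $P$, but not the cross-section. As far as we know, it has remained open whether $\pi$ has a section at all in general.

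In this paper we prove that **every such $P$ has a cross-section**; see Theorem 3.2. It is given by an explicit formula.

**0.2.** We also show that simple connectedness cannot be dropped. For a symmetric subgroup $H\supset K$, the quotient map for the action of $H$ on $G/H$ has a section if and only if $H=K$ (see 4.2). In the group case this question was asked by Grothendieck and answered by Popov [P]. For a split group with its Chevalley involution, our cross-section is defined over the prime field. This gives a refinement of Steinberg's theorem on rational elements in conjugacy classes (see 4.3).

**0.3.** Steinberg's theorem has been extended to other Weyl group elements [Se], [HL], [NTY], and to the Vinberg monoid (see [C]). These results concern conjugation in a group or a monoid. The idea we take from He and Lusztig [HL] is to iterate a Weyl group element until the resulting positive braid contains the longest element; at that point all root subgroups are under control. We replace one element by two involutions applied alternately, and we argue on roots, as in [NTY]. This gives the transversality statement 2.2, from which regularity follows.

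Several other ingredients have precedents. The leading term argument in 3.3 is modelled on [S2, §7]. Copies of $SL_2$ attached to the simple restricted roots occur in [KR] and [BT]. Statement 1.7(a) is a variant of Kostant's double transitivity theorem [K], and it is the only step for which we inspect the list of involutions. For $SL_n$, the factorization in 4.3 resembles that of five-diagonal matrices in [CMV].

**0.4.** Let $G=SL_3$ and let $\theta$ be conjugation by the permutation matrix of $(1\,3)$. The matrices
$$\begin{pmatrix}a&0&1\\ b&1&0\\ -1&0&0\end{pmatrix}$$
lie in $P$. For each fixed $b$ they form a section of $\pi$, which here is the trace. For $b\ne0$ this is a cross-section. For $b=0$ it is not, since $a=2$ gives a transvection. Thus copies of $SL_2$ do not suffice when the restricted root system is nonreduced.

Unlike Steinberg's, our cross-section need not meet every regular orbit. No cross-section could: for $SL_2/SO_2$, two fibres of $\pi$ contain two regular orbits each.

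## 1. Restricted roots

**1.1.** We set $g*p=gp\theta(g)^{-1}$, so that $P=G*1$. The stabilizer of $p\in P$ is the fixed group of the involution $\operatorname{Int}(p)\theta$. Fixed groups of involutions are smooth, since the characteristic is not $2$.

Let $A$ be a torus of $G$ which is maximal among those inverted by $\theta$, so that $r=\dim A$. Let $L$ be its centralizer and let $M=L\cap K$. Gothic letters denote Lie algebras. We use the following results of [R2].

(a) *We have $L=MA$, the group $M\cap A$ is finite, and the $(-1)$-eigenspace of $\theta$ on $\mathfrak l$ is $\mathfrak a$. The nonzero weights of $A$ on $\mathfrak g$ form a possibly nonreduced root system $\Phi$ with Weyl group $W=N_G(A)/L$.*

(b) *Restriction is an isomorphism $k[P]^K\to k[A]^W$. Every semisimple element of $P$ is $K$-conjugate to an element of $A$.*

The pair $(G,\theta)$ is a product of pairs for which $\Phi$ is irreducible or $P$ is a point. Until the end of Section 3 we may and do assume that $\Phi$ is irreducible.

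Let $\alpha_i$ $(i\in I)$ be simple roots. Let $N,N^{op}$ be the unipotent groups attached to the positive and negative roots. Set $\beta_i=2\alpha_i$ if this is a root, and $\beta_i=\alpha_i$ otherwise. The first case occurs for exactly one index $i_0$ if $\Phi$ is nonreduced. Since $G$ is simply connected, we have:

(c) *The coroots $\beta_i^\vee$ form a basis of the cocharacter lattice of $A$.*

This depends only on the root datum with its involution. Over $\mathbb C$ it is the Cartan–Helgason theorem [He, V.4.1]; see also [R2]. We shall also need:

(d) *$L$ has a dense orbit in $\bigoplus_i\mathfrak g_{\alpha_i}$ and a dense orbit in $\bigoplus_i\mathfrak g_{\beta_i}$.*

Indeed, $LN$ has a dense orbit in $N$ by [R1], and the first space is a quotient of $N$ on which $N$ acts trivially (see [ABS]). If $\Phi$ is nonreduced, apply the same argument to the connected centralizer of an element $t\in A$ with $\alpha_{i_0}(t)=-1$ and $\alpha_i(t)=1$ for $i\ne i_0$. The simple roots of this group are the $\beta_i$.

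**1.2.** For $\gamma\in\Phi$ let $N_\gamma$ be the unipotent group with Lie algebra $\mathfrak g_\gamma\oplus\mathfrak g_{2\gamma}$. We put $N_{2\gamma}=1$ if $2\gamma\notin\Phi$. There is a unique $A$-equivariant isomorphism $\mathfrak g_\gamma\to N_\gamma/N_{2\gamma}$ whose differential is the identity.

Choose $t\in A$ with $\gamma(t)=-1$. The group $N_{2\gamma}$ is central in $N_\gamma$ and fixed by $t$, and squaring is an automorphism of it. Hence each $\xi\in\mathfrak g_\gamma$ has a unique lift $\exp\xi\in N_\gamma$ which is inverted by conjugation by $t$.

The map $\exp$ is an injective morphism. By uniqueness, it commutes with all automorphisms of $G$ preserving $A$, and $\exp(m\xi)=(\exp\xi)^m$ for $m\in\mathbb Z$.

**1.3.** Let $\theta_0$ be conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on $SL_2$. We show:

(a) *For each $i$ there is a homomorphism $\varphi_i:SL_2\to G$ with $\theta\varphi_i=\varphi_i\theta_0$ which restricts to $\beta_i^\vee$ on the diagonal torus, and such that*
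$$x_i(a):=\varphi_i\begin{pmatrix}1&a\\0&1\end{pmatrix}=\exp(ae_i),\qquad y_i(a):=\varphi_i\begin{pmatrix}1&0\\a&1\end{pmatrix}=\exp(af_i)$$
*for some nonzero $e_i\in\mathfrak g_{\beta_i}$, $f_i\in\mathfrak g_{-\beta_i}$.*

Take a $\theta$-stable maximal torus containing $A$ and a root $b$ of it which restricts to $\beta_i$. Let $\varphi_b:SL_2\to G$ be a corresponding homomorphism, and let $b'=-\theta b$. If $b'=b$, a conjugate of $\varphi_b$ under the torus intertwines $\theta_0$ with $\theta$, and we take it as $\varphi_i$.

Assume that $b'\ne b$. Then $b+b'$ is not a root, since $2\beta_i\notin\Phi$. Suppose that $b-b'$ were a root, and let $X$ be a root vector for $b$. Then $[X,\theta X]$ would be a nonzero root vector, because the structure constant is $\pm1$. It would lie in $\mathfrak l$ and be negated by $\theta$, contrary to 1.1(a). So the images of $\varphi_b$ and $\theta\varphi_b$ commute, and we take $\varphi_i(g)=\varphi_b(g)\,\theta(\varphi_b(\theta_0g))$.

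In both cases the diagonal torus maps into $A$, and the Weyl element of $SL_2$ induces the reflection $s_i$ of $A$. This proves (a).

Set
$$n_i=\varphi_i\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad c_i=\varphi_i\begin{pmatrix}1&1\\-1/2&1/2\end{pmatrix}.$$
Computing in $SL_2$, we find:

(b) $c_i*1=n_i$, $\quad x_i(a)*n_i=x_i(2a)n_i$, $\quad y_i(a)*n_i=y_i(2a)n_i$;

(c) $x_i(-1/2)*n_i=y_i(-1)*1$, $\quad y_i(1/2)*n_i=x_i(1)*1$.

**1.4.** The $SL_2$-module $\mathfrak g_{-\beta_i}\oplus\mathfrak l\oplus\mathfrak g_{\beta_i}$ has weights $0,\pm2$. As the characteristic is not $2$, it is a direct sum of trivial and adjoint modules. Hence:

(a) *$[\mathfrak l,e_i]=\mathfrak g_{\beta_i}$. The maps $\operatorname{ad}f_i:\mathfrak g_{\beta_i}\to\mathfrak l$ and $\operatorname{ad}e_i:\mathfrak g_{-\beta_i}\to\mathfrak l$ are injective, and $n_i$ acts by $-1$ on their images.*

An element of $L$ which fixes $e_i$ also fixes $[e_i,f_i]\in\mathfrak a$. By (a) it then fixes $f_i$. Using 1.2 we obtain:

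(b) *The stabilizer of $e_i$ in $L$ is the centralizer of $\varphi_i(SL_2)$ in $L$. In particular it is $\theta$-stable.*

**1.5.** Write $I=I_+\sqcup I_-$, where each part consists of mutually orthogonal simple roots and $i_0\in I_+$ if $\Phi$ is nonreduced. For distinct $i,j$ in the same part, $N_{\pm\alpha_i}$ commutes with $N_{\alpha_j}$ and $N_{-\alpha_j}$. For $\epsilon=\pm$ we take products over $i\in I_\epsilon$ and set
$$w_\epsilon=\prod s_i,\quad n_\epsilon=\prod n_i,\quad c_\epsilon=\prod c_i,\quad N_\epsilon=\prod N_{\epsilon\alpha_i},\quad \theta_\epsilon=\operatorname{Int}(n_\epsilon)\theta .$$
Note that $N_+\subset N$ and $N_-\subset N^{op}$.

We have $n_\epsilon=c_\epsilon*1\in P$, with stabilizer $G^{\theta_\epsilon}=c_\epsilon Kc_\epsilon^{-1}$. The involution $\theta_\epsilon$ preserves $A$ and acts on its characters by $-w_\epsilon$. Hence it preserves $L$ and $N_\epsilon$. For $i\in I_\epsilon$ it fixes $\beta_i^\vee$ and negates $e_i$ and $f_i$. We show:

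(a) *For $i\in I_\epsilon$, the $(-1)$-eigenspace of $\theta_\epsilon$ on $\mathfrak g_{\epsilon\beta_i}$ is a line.*

We treat $\epsilon=+$; the other case is symmetric. Let $\xi$ be in this eigenspace. Then $\zeta=[f_i,\xi]$ is fixed by $\theta_+$. It is negated by $n_i$, by 1.4(a), and it is fixed by the other factors of $n_+$. So $\theta\zeta=-\zeta$, whence $\zeta\in\mathfrak a$. Since $s_i\zeta=-\zeta$, we get $\zeta\in k[e_i,f_i]$. Thus $\xi\in ke_i$ by 1.4(a).

**1.6.** By 1.4(a), the $L$-orbit of $e_i$ is open in $\mathfrak g_{\beta_i}$. We have $L=MA$, and $A$ rescales the $e_i$ independently of one another. By 1.1(d) we can therefore replace each $\varphi_i$ by an $M$-conjugate so that the following holds.

(a) *The point $(e_i)_{i\in I}$ lies in the dense $L$-orbit of $\bigoplus_i\mathfrak g_{\beta_i}$.*

We assume this from now on. Let $L_0=L^{\theta_+}\cap L^{\theta_-}$. We show:

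(b) $\dim L/L_0=\dim L/L^{\theta_+}+\dim L/L^{\theta_-}$.

Let $L_\epsilon$ be the stabilizer in $L$ of $(e_i)_{i\in I_\epsilon}$, and let $M_\epsilon=L_\epsilon\cap M$. By (a),
$$\dim(L_+\cap L_-)=\dim L_++\dim L_--\dim L.$$
By 1.4(b), the map $l\mapsto l\theta(l)^{-1}$ sends $L_\epsilon$ into $A\cap L_\epsilon$, which has dimension $|I_{-\epsilon}|$. Its fibres are cosets of $M_\epsilon$. So $\dim L_\epsilon\le\dim M_\epsilon+|I_{-\epsilon}|$. As $\dim L=\dim M+r$, it follows that
$$\dim(M_+\cap M_-)\le\dim M_++\dim M_--\dim M .$$
Hence $\dim M_+M_-=\dim M$.

Now $L^{\theta_\epsilon}$ contains $M_\epsilon$ and the images of the $\beta_i^\vee$ for $i\in I_\epsilon$. So $L^{\theta_+}L^{\theta_-}$ contains $M_+M_-A$ and has dimension $\dim L$. This is equivalent to (b).

**1.7.** Let $Z$ be the centralizer in $M$ of all the groups $\varphi_i(SL_2)$. Then $Z\subset L_0$. If $\Phi$ is reduced, we set $D=0$. Otherwise we write $\alpha=\alpha_{i_0}$ and let $D$ be the $(-1)$-eigenspace of $\theta_+$ on $\mathfrak g_\alpha$. It is stable under $Z$.

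Assume for the rest of this subsection that $\Phi$ is nonreduced. We show:

(a) *$Z$ has an orbit of codimension $\le1$ in $\mathfrak g_\alpha$.*

Suppose first that $\dim\mathfrak g_{2\alpha}=1$. Let $L'$ be the stabilizer in $L$ of $(e_i)_{i\ne i_0}$. By 1.1(d) and 1.6(a), $L'$ has a dense orbit in $\mathfrak g_\alpha$. The stabilizer $Z'$ of $e_{i_0}$ in $L'$ has codimension $\le1$. The map $z\mapsto z\theta(z)^{-1}$ sends $Z'$ into the finite group $A\cap Z'$, so $Z=Z'\cap M$ has finite index in $Z'$. This gives (a).

By the classification of involutions [Sp], two cases remain.

- $(G,K)=(Sp_{2p+2q},\,Sp_{2p}\times Sp_{2q})$ with $p<q$. Let $V_0$ be the fixed space of $A$ in the natural module. Then $Z\supset Sp(V_0)$ and $\mathfrak g_\alpha\cong V_0\oplus V_0$. The pairs of vectors with symplectic product $1$ form one orbit.
- $(G,K)=(F_4,\,Spin_9)$. Here $M=Spin_7$, the space $\mathfrak g_{2\alpha}$ is the vector module, and $\mathfrak g_\alpha$ is the spin module. The vector $e_{i_0}$ is nonisotropic by 1.6(a). So $Z=Spin_6=SL_4$ and $\mathfrak g_\alpha\cong k^4\oplus(k^4)^*$. The pairs with pairing $1$ form one orbit.

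This proves (a).

Write $\mathfrak g_\alpha=D\oplus D'$, where $D'$ is the fixed space of $\theta_+$. By (a), $Z$ has a dense orbit in $D$ or in $D'$. Composing $\varphi_{i_0}$ with conjugation by $\operatorname{diag}(1,-1)$ preserves 1.3(a), 1.6(a) and $Z$. It multiplies $n_{i_0}$ by $\beta_{i_0}^\vee(-1)$, which acts by $-1$ on $\mathfrak g_\alpha$. So it exchanges $D$ and $D'$. We may therefore assume:

(b) *$Z$ has a dense orbit in $D$.*

This also holds, trivially, when $\Phi$ is reduced.

## 2. Two involutions and the longest element

**2.1.** Let $h$ be the Coxeter number of $W$. For $0\le m\le h$ let $w_\epsilon^{[m]}=\cdots w_\epsilon w_{-\epsilon}w_\epsilon$, with $m$ factors. By [S1] (see also [Bo, V, §6, Ex. 2]), lengths add in these products, and both $w_+^{[h]}$ and $w_-^{[h]}$ are the longest element. In other words, after $h$ alternating steps the positive braid is that of the longest element. Set
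$$F_m^+=\{\gamma\in\Phi;\ \gamma>0,\ w_+^{[m]}\gamma<0\},\qquad F_m^-=\{\gamma\in\Phi;\ \gamma<0,\ w_-^{[m]}\gamma>0\}.$$
These sets increase with $m$. The set $F_1^\epsilon$ consists of the roots of $N_\epsilon$, and $F_h^+\cup F_h^-=\Phi$.

Let $\Xi$ be the set of sums, possibly empty, of roots $\alpha_i$ with $i\in I_+$. For $\nu\in\Xi$ we have $w_+\nu=-\nu$, and $w_+^{[m]}\nu$ is a sum of negative roots for $1\le m\le h$.

Let $1\le m<h$, $\gamma\in F_{m+1}^+\setminus F_m^+$ and $\nu\in\Xi$. We show:

(a) *If $\nu\ne0$ and $\gamma+\nu$ is a root, then $\gamma+\nu\in F_m^+$.*

The root $w_+^{[m]}\gamma$ is positive, and the next factor makes it negative. So it is a multiple of a simple root $\alpha_j$. If $w_+^{[m]}(\gamma+\nu)$ were positive, then $w_+^{[m]}\nu$ would be a negative multiple of $\alpha_j$. Then $\nu$ would be a negative multiple of $\gamma$, which is impossible. This proves (a). Next we show:

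(b) *The character $-w_+\gamma+\nu$ is nonzero. If it is a root, it lies in $F_m^-$.*

Since $\gamma\notin F_1^+$, some $\alpha_j$ with $j\in I_-$ occurs in $\gamma$. Its coefficient in $-w_+\gamma+\nu$ is negative. Moreover $w_+^{[m+1]}=w_-^{[m]}w_+$, so
$$w_-^{[m]}(-w_+\gamma+\nu)=-w_+^{[m+1]}(\gamma+\nu).$$
The right side is a sum of positive roots. This proves (b).

The analogous statements hold after exchanging $I_+$ with $I_-$ and positive with negative roots.

**Proposition 2.2.** *Let $u_\epsilon\in N_\epsilon$ and $\mathfrak k_\epsilon=\operatorname{Ad}(u_\epsilon)\mathfrak g^{\theta_\epsilon}$. Then*
$$\mathfrak g=\mathfrak k_++\mathfrak k_-+\mathfrak l+\mathfrak n_++\mathfrak n_- .$$

Let $E$ be the right side. We show by induction on $m$ that $\mathfrak g_\gamma\subset E$ for $\gamma\in F_m^+\cup F_m^-$. For $m=1$ this is clear.

Assume it for some $m<h$. By symmetry it is enough to treat $\gamma\in F_{m+1}^+\setminus F_m^+$. For $\xi\in\mathfrak g_\gamma$, the element $\operatorname{Ad}(u_+)(\xi+\theta_+\xi)$ lies in $\mathfrak k_+$. It differs from $\xi$ by a sum of vectors whose weights are of the form $\gamma+\nu$ with $0\neq\nu\in\Xi$, or $-w_+\gamma+\nu$ with $\nu\in\Xi$. These vectors lie in $E$ by 2.1(a),(b) and the induction hypothesis. Hence $\xi\in E$.

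Taking $m=h$ completes the proof.

**2.3.** Let $Y_\epsilon=LN_\epsilon*n_\epsilon$. This is a smooth locally closed subvariety of $P$. Since $\theta_\epsilon$ preserves $L$ and $N_\epsilon$, the dimension of $Y_\epsilon$ is $\dim L/L^{\theta_\epsilon}$ plus the dimension of the $(-1)$-eigenspace of $\theta_\epsilon$ on $\mathfrak n_\epsilon$. By 1.5(a) and 1.6(b) we get:

(a) $\dim(Y_+\times Y_-)=\dim L/L_0+r+\dim D$.

Let $u_\epsilon\in N_\epsilon$, $p_\epsilon=u_\epsilon*n_\epsilon$ and $\mathbf p=(p_+,p_-)$. We let $G$ act diagonally on $P\times P$. We show:

(b) *The codimension of $G*\mathbf p$ in $P\times P$ is at most the codimension of $L*\mathbf p$ in $Y_+\times Y_-$.*

Consider the action map $\mu:G\times Y_+\times Y_-\to P\times P$. The tangent space of the target at $\mathbf p$ is $\mathfrak g/\mathfrak k_+\oplus\mathfrak g/\mathfrak k_-$. The image of $d\mu$ at $(1,\mathbf p)$ contains the diagonal image of $\mathfrak g$. It also contains the images of $\mathfrak l+\mathfrak n_+$ in the first summand and of $\mathfrak l+\mathfrak n_-$ in the second. By 2.2, $\mu$ is smooth at $(1,\mathbf p)$.

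Hence $\mu^{-1}(G*\mathbf p)$ has, at this point, the same codimension as $G*\mathbf p$. It contains $G\times(L*\mathbf p)$, and (b) follows.

## 3. The main results

**3.1.** For $\eta\in D$ and $a=(a_i)\in k^I$ we set
$$g_+(a)=\exp(\eta)\prod_{i\in I_+}x_i(a_i)c_i,\qquad g_-(a)=\prod_{i\in I_-}y_i(a_i)c_i,$$
$$\sigma_\eta(a)=\bigl(g_-(a)^{-1}g_+(a)\bigr)*1 .$$
This defines a morphism $\sigma_\eta:k^I\to P$.

**Theorem 3.2.** (i) *For every $\eta\in D$, the map $\pi\sigma_\eta:k^I\to P/\!/K$ is an isomorphism.*

(ii) *If $\eta$ lies in the dense $Z$-orbit of $D$, then $\sigma_\eta(a)$ is regular for every $a$.*

*In particular, for $\eta$ as in* (ii)*, the image $\Sigma$ of $\sigma_\eta$ is a cross-section.*

The last assertion follows from (i) and (ii), since a section of a morphism of affine varieties is a closed immersion. We prove (i) in 3.3–3.4 and (ii) in 3.5.

**3.3.** Assume in this subsection that $\eta=0$. Choose an injective homomorphism from the character group of $A$ to $\mathbb R$ which is positive on the $\alpha_i$, and use it to order the characters. Only finitely many dominant characters lie below a given one.

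For a dominant character $\lambda$ write $a^\lambda=\prod_ia_i^{\langle\lambda,\beta_i^\vee\rangle}$. By 1.1(c), each monomial in the $a_i$ is $a^\lambda$ for exactly one $\lambda$. We show:

(a) *Let $0\ne f\in k[P]^K$, and let $\lambda$ be the largest character occurring in $f|_A$. Then $f(\sigma_0(a))$ is a nonzero multiple of $a^\lambda$ plus a linear combination of monomials $a^{\lambda'}$ with $\lambda'<\lambda$.*

The function $\tilde f(g)=f(g*1)$ is $K$-invariant on both sides. Let $V$ be the span of its right translates. Let $v=\tilde f\in V$, and let $v^*\in V^*$ be evaluation at $1$. Both vectors are fixed by $K$. They generate the $G$-modules $V$ and $V^*$, and $\tilde f(g)=\langle v^*,gv\rangle$. A subscript will denote a weight component for $A$.

Let $\nu$ be the largest weight of $V$. The sets $N^{op}AK$ and $NAK$ are dense in $G$, as one sees on Lie algebras from 1.1(a). So $V$ is spanned by $N^{op}Av$, and $V^*$ is spanned by $NAv^*$. It follows that $V_\nu=kv_\nu$ and $V^*_{-\nu}=kv^*_{-\nu}$. Thus $\langle v^*_{-\nu},v_\nu\rangle\ne0$. Since $\tilde f(t)=f(t^2)$ for $t\in A$, we conclude that $\nu=2\lambda$.

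We have $f(\sigma_0(a))=\langle g_-(a)v^*,g_+(a)v\rangle$. The vector $c_+v$ is fixed by $G^{\theta_+}$. So its weights pair to zero with $\beta_i^\vee$ for $i\in I_+$. The coefficient of $a_i^m$ in the operator $x_i(a_i)$ raises weights by $m\beta_i$. Therefore, for each weight $\chi$,
$$(g_+(a)v)_\chi=\prod_{i\in I_+}a_i^{\langle\chi,\beta_i^\vee\rangle/2}\;v'_\chi .$$
Here $v'_\chi$ is independent of $a$, and it vanishes unless all the exponents are nonnegative integers. In the same way,
$$(g_-(a)v^*)_{-\chi}=\prod_{i\in I_-}a_i^{\langle\chi,\beta_i^\vee\rangle/2}\;v''_{-\chi},$$
with the same proviso. Pairing the two, we obtain
$$f(\sigma_0(a))=\sum_{\lambda'}\langle v''_{-2\lambda'},v'_{2\lambda'}\rangle\,a^{\lambda'},$$
where $\lambda'$ runs over the dominant characters $\le\lambda$.

It remains to check that the coefficient of $a^\lambda$ is nonzero. Take $a_i=-1/2$ for $i\in I_+$ and $a_i=1/2$ for $i\in I_-$. By 1.3(c), we then have $g_+(a)\in N^{op}K$ and $g_-(a)\in NK$. So $(g_+(a)v)_\nu=v_\nu$ and $(g_-(a)v^*)_{-\nu}=v^*_{-\nu}$, and these have nonzero pairing. This proves (a).

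By 1.1(b), $k[P]^K$ has a basis indexed by the dominant characters, whose elements restrict to the $W$-orbit sums on $A$. By (a), the pullback $\sigma_0^*:k[P]^K\to k[a_i;\,i\in I]$ is triangular in this basis, with nonzero diagonal entries. Hence it is an isomorphism. This proves 3.2(i) for $\eta=0$.

**3.4.** For $z\in Z$ we have $\sigma_{\operatorname{Ad}(z)\eta}(a)=z\sigma_\eta(a)z^{-1}$. So for fixed $a$, the morphism $\eta\mapsto\pi\sigma_\eta(a)$ is constant on $Z$-orbits. By 1.7(b) it is constant on $D$. Thus $\pi\sigma_\eta=\pi\sigma_0$, and 3.2(i) is proved.

**3.5.** Let $\eta$ be in the dense $Z$-orbit, and fix $a$. Set $p_\epsilon=g_\epsilon(a)*1$ and $\mathbf p=(p_+,p_-)$. Then $p_\epsilon=u_\epsilon*n_\epsilon$, where
$$u_+=\exp(\eta)\prod_{i\in I_+}x_i(a_i)\in N_+,\qquad u_-=\prod_{i\in I_-}y_i(a_i)\in N_- .$$
The factors of $u_\epsilon$ commute with each other and are inverted by $\theta_\epsilon$. Hence $p_\epsilon=u_\epsilon^2n_\epsilon$. In particular,
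$$p_+=\exp(2\eta)\prod_{i\in I_+}x_i(2a_i)\,n_+ .$$
An element $z\in Z$ acts on this expression by replacing $\eta$ with $\operatorname{Ad}(z)\eta$. Since $\exp$ is injective, we get $\dim Z*\mathbf p\ge\dim D$.

For $l\in L$ we have $l*p_\epsilon\in N_\epsilon\, l\theta_\epsilon(l)^{-1}n_\epsilon$. So the stabilizer of $\mathbf p$ in $L$ is contained in $L_0$. As $Z\subset L_0$, it follows that
$$\dim L*\mathbf p=\dim L/L_0+\dim L_0*\mathbf p\ \ge\ \dim L/L_0+\dim D .$$
By 2.3(a), $L*\mathbf p$ has codimension $\le r$ in $Y_+\times Y_-$. By 2.3(b), $G*\mathbf p$ has codimension $\le r$ in $P\times P$.

The orbit $G*\mathbf p$ contains $(\sigma_\eta(a),1)$. So its codimension equals that of the $K$-orbit of $\sigma_\eta(a)$ in $P$. Every $K$-orbit has codimension $\ge r$, because $\dim P/\!/K=r$. Therefore $\sigma_\eta(a)$ is regular. The theorem is proved.

## 4. Applications

**4.1.** From now on $\Phi$ need not be irreducible. Let $\Sigma$ be the product of the cross-sections of the factors. Assume in this subsection that $k$ has characteristic $0$. We show:

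(a) *The action map $K\times\Sigma\to P$ is smooth. The stabilizers in $K$ of the points of $\Sigma$ form a smooth group scheme over $\Sigma\cong P/\!/K$.*

At $p\in\Sigma$, the differential of $\pi$ is injective on the tangent space of $\Sigma$ and zero on that of the orbit. By 3.2(ii) the two spaces have complementary dimensions. This gives the first assertion.

Two $K$-conjugate points of $\Sigma$, with values in any $k$-algebra, are equal by 3.2(i). So the scheme of stabilizers is the base change of $K\times\Sigma\to P$ to $\Sigma$. This gives the second assertion.

**4.2.** Let $H\supset K$ be a subgroup of $G$ such that $g\theta(g)^{-1}$ is central in $G$ for all $g\in H$. In characteristic $0$, every symmetric variety of a semisimple group is of the form $G/H$. We show:

(a) *The quotient map $G/H\to(G/H)/\!/H$ has a section if and only if $H=K$.*

One direction is Theorem 3.2. For the other, the map $g\mapsto g\theta(g)^{-1}$ identifies $H/K$ with a finite central subgroup $C$ of $G$, and $G/H=P/C$. By 1.1(b) we have $C\subset A$. In particular, the order of $C$ is invertible in $k$.

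The group $H$ is generated by $K$ and the elements $t\in A$ with $t^2\in C$. Such a $t$ acts on $A\subset P$ by multiplication by $t^2$. Hence $(G/H)/\!/H=B/C$, where $B=P/\!/K=A/W$. Take as coordinates on the affine space $B$ the orbit sums of the fundamental weights. By 1.1(c), $C$ acts linearly and faithfully in these coordinates.

Suppose that a section $B/C\to P/C$ exists. The covering $P\to P/C$ is étale with abelian group of order invertible in $k$. Its pullback to the affine space $B$ is trivial by Kummer theory. So the composite $B\to B/C\to P/C$ lifts to a morphism $s:B\to P$.

We have $\pi s(b)\in Cb$ for all $b$. As $B$ is irreducible, $\pi s$ is the action of a single element of $C$. Thus $s$ is injective. For $z\in C$, the morphism $s\circ z$ is another lift, and it agrees with $s$ at the origin. So $s\circ z=s$, which forces $z=1$. This proves (a).

**4.3.** Suppose that $G,\theta,A$, the $\varphi_i$ and $\eta$ are defined over a subfield $F$ of $k$. Then so is $\sigma_\eta$. By 3.2, every $F$-point of $P/\!/K$ is the image of a regular element $g\theta(g)^{-1}$ with $g\in G(F)$.

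This applies when $G$ is split over $F$ with a pinning, and $\theta$ is the involution which inverts the maximal torus and exchanges $x_i(a)$ with $y_i(a)$. In this case $A$ is the maximal torus and $D=0$. By 1.3(b),
$$g_-(a)\,\sigma_0(a)\,g_-(a)^{-1}=p_+p_-^{-1}=\prod_{i\in I_+}x_i(2a_i)n_i\prod_{i\in I_-}x_i(2a_i)n_i^{-1}.$$
The right side runs through Steinberg's cross-section for the Coxeter element $w_+w_-$. That cross-section is defined over $F$ and meets each regular conjugacy class of $G$ exactly once [S2, 1.4]. We obtain:

(a) *Let $G$ be split and simply connected over a field $F$ of characteristic $\ne2$, and let $\theta$ be as above. Every regular conjugacy class of $G$ whose image in $G/\!/G$ is an $F$-point contains an element $g\theta(g)^{-1}$ with $g\in G(F)$.*
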